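# The price of EF1 and EFX is √n/2 + 1 + o(1)

Claude

*Autonomous unpublished manuscript*

## Abstract

How much utilitarian welfare is lost when indivisible goods must be divided fairly among $n$ agents? For the standard notions EF1 and EFX, only the order of magnitude $\Theta(\sqrt n)$ was known. We prove that, for normalized subadditive valuations and every $n\ge2$, both prices lie within $1/(2\sqrt n)$ of $\sqrt n/2+1$. For additive valuations both are $\sqrt n/2+O(1)$.

The proof parallels the method of Cao, Ding and Granot for convex utility sets. Their supporting hyperplane corresponds to a dual solution of an assignment problem. The same certificate gives, for all monotone valuations, a lottery that is exactly envy-free ex ante and EFX with unenvied charity ex post. We also show that the $\Theta(\sqrt n)$ price of half the maximin share persists up to $(1-\varepsilon)$ times the maximin share.

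## 1. Introduction

### Definitions

There are $n\ge2$ agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is *subadditive* if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. Write $L_i=v_i(M)$. An instance is *normalized* if every $L_i=1$.

An *allocation* $A=(A_1,\dots,A_n)$ consists of disjoint bundles. It is *complete* if they cover $M$. Its welfare is $\mathrm{SW}(A)=\sum_i v_i(A_i)$, and $\mathrm{OPT}$ is the largest welfare of any allocation. We write $S-g$ and $S+g$ for deleting and adding a good.

- $A$ is **EF1** if, for all $i,j$ with $A_j\neq\emptyset$, we have $v_i(A_i)\ge v_i(A_j-g)$ for some $g\in A_j$.
- $A$ is **EFX** if this holds for every $g\in A_j$.
- $A$ is **EFX with charity** if it is EFX and no agent prefers the set of all unallocated goods to her own bundle.

The *price* of a fairness notion is the supremum, over instances, of $\mathrm{OPT}$ divided by the largest welfare of a fair allocation.

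As in [7, 13], partial allocations are allowed. This is necessary for EFX, because complete EFX allocations need not exist for subadditive valuations [1]. It makes no difference for EF1. The envy-cycle procedure [15] turns any EF1 allocation into a complete one, in polynomial time, without lowering anyone's value.

### Previous results

The price of fairness was introduced in [6, 9]. For normalized instances with indivisible goods, the best results I know of are the following.

- Bei, Lu, Manurangsi and Suksompong [5] proved that the price of EF1 is $\Omega(\sqrt n)$.
- Barman, Bhaskar and Shah [3] proved that it is $O(\sqrt n)$ for subadditive valuations. Their two welfare guarantees, $1/2$ and $\mathrm{OPT}/(12\sqrt n)-1/6$, combine to give the bound $16\sqrt n$.
- Bu, Li, Liu, Song and Tao [7] proved that the price of EFX is $\Theta(\sqrt n)$ for additive valuations.
- For two additive agents, the prices are exactly $8/7$ for EF1 [13] and $3/2$ for EFX [5].

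For general $n$, even the leading constants were undetermined.

### New results

Put
$$\rho_n=\frac{\sqrt n}{2}+1+\frac1{2\sqrt n}.$$

**Theorem 1.** For every $n\ge2$ and normalized subadditive valuations,
$$\frac{\sqrt n}{2}+1-\frac1{2\sqrt n}\ \le\ \text{price of EF1}\ \le\ \text{price of EFX}\ \le\ \rho_n .$$
For normalized additive valuations, both prices lie between $\lceil\sqrt n\rceil/2$ and $\rho_n$.

The upper bound is achieved by an allocation that is EFX with charity. Moreover, given any allocation $O$, a complete EF1 allocation of welfare at least $\mathrm{SW}(O)/\rho_n$ can be computed in polynomial time with value queries.

We also treat every vector $L$ of positive totals. Define
$$\Phi(L)=\max\left\{\frac{\sum_i t_iz_i}{\sum_i z_i}\ :\ t\in\mathbb Z_{\ge0}^n,\quad \sum_i t_i\le n-1,\quad \frac{L_i}{n}\le z_i\le\frac{L_i}{t_i+1}\right\}. \tag{1}$$

**Theorem 2.** For subadditive valuations with prescribed totals $L$, the prices of EF1 and EFX both lie between $1+\Phi(L)$ and $1+\frac{n+1}{n-1}\Phi(L)$. Both are at most $n+1$.

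Without normalization, the previous upper bounds were $2n$ for subadditive EF1 [3] and $2n+1$ for additive EFX [7]. The known lower bound is $n$ [7].

A lottery over allocations is *ex-ante envy-free* if $\mathbb E\,v_i(A_i)\ge\mathbb E\,v_i(A_j)$ for all $i,j$.

**Theorem 3.** For arbitrary monotone valuations, there is an ex-ante envy-free lottery in which every outcome is EFX with charity.

The previous guarantee in this setting, due to Kavitha, Panchapakesan, Vaish, Viswanathan and Yadav [12], was ex-ante envy-freeness up to a factor $1/2$.

Finally, let valuations be additive. Agent $i$'s *maximin share* $\mu_i$ is the largest $\mu$ such that $M$ can be split into $n$ bundles, each worth at least $\mu$ to her. An allocation is $\alpha$-MMS if $v_i(A_i)\ge\alpha\mu_i$ for all $i$. Its price was known to be $\Theta(\sqrt n)$ for $\alpha=1/2$ [3].

**Theorem 4.** Consider normalized additive valuations.

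(a) For $0<\alpha\le1/2$, the price of $\alpha$-MMS lies between $\lceil\sqrt n\rceil/2$ and $\rho_n$.

(b) Let $1/2<\alpha\le 1$. Suppose that every additive instance with between $n/2$ and $n$ agents has an $\alpha$-MMS allocation. Then the price lies between $\lceil\sqrt n\rceil/2$ and $672\lceil\sqrt n\rceil$.

The hypothesis of (b) holds for $\alpha=3/4$ and all $n$ [11]. By a recent result of Lin, Liu, Tao, Wu and Zhang [14], it holds for every fixed $\alpha<1$ and all sufficiently large $n$.

### Method and credit

Cao, Ding and Granot [8], building on [6], find the exact price of proportional fairness on convex utility sets in three steps:

1. A supporting hyperplane at the fair point $u$ confines every feasible utility vector $w$ to the knapsack $\sum_i w_i/u_i\le n$.
2. The worst knapsack is found by solving a fractional program, without relaxing its discrete part.
3. The solution of that program is turned back into an instance.

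Our proof has a similar outline, with (1) as the fractional program, and we follow [8] in treating every vector of totals. The main difference is the first step. Our utility sets are not convex, and the obvious substitute for the fair point, maximum Nash welfare, has price $\Theta(n)$ [5].

Instead we cut the goods into pieces and assign them by a maximum-weight matching. We repeatedly recut the unassigned pieces while the agents' dual variables only increase. These dual variables certify both fairness and a knapsack inequality.

The construction uses three known ideas: minimal envied subsets [10], keeping each piece inside one optimal bundle [4], and the lattice structure of assignment duals [17]. A program of the same shape as (1) underlies Aumann and Dombb's bound $\sqrt n/2+1-o(1)$ for connected divisions of a cake [2].

## 2. The certificate

Until Proposition 7, valuations need only be monotone.

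### Equilibria

Let $\mathcal P$ be a family of disjoint nonempty sets of goods, called *pieces*. A *matching* is an allocation in which each $A_i$ is a piece or is empty. A piece given to nobody is *spare*.

A *cover* consists of numbers $x_i\ge0$ and $y(P)\ge0$ such that
$$v_i(P)\le x_i+y(P)\qquad\text{for all } i \text{ and all } P\in\mathcal P. \tag{2}$$
We set $y(\emptyset)=0$. The *cost* of the cover is $\sum_i x_i+\sum_P y(P)$.

By duality for bipartite matching, the largest welfare of a matching equals the least cost of a cover. An *equilibrium* $(A,x,y)$ consists of an optimal matching and an optimal cover. One can be computed in polynomial time. Complementary slackness gives
$$v_i(A_i)=x_i+y(A_i)\ \text{ for all } i,\qquad y(P)=0\ \text{ for spare } P. \tag{3}$$
In particular,
$$v_i(P)\le x_i\le v_i(A_i)\qquad\text{for all } i \text{ and all spare } P. \tag{4}$$

**Lemma 5.** Let $(A,x,y)$ be an equilibrium on $\mathcal P$. Let $\mathcal P'$ be any family of disjoint pieces that includes all pieces assigned by $A$. Then one can compute in polynomial time an equilibrium $(A',x',y')$ on $\mathcal P'$ with $x'\ge x$ and $\mathrm{SW}(A')\ge\mathrm{SW}(A)$.

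*Proof.* Take any equilibrium $(A',x^*,y^*)$ on $\mathcal P'$. Since $A$ is a matching on $\mathcal P'$, we have $\mathrm{SW}(A')\ge\mathrm{SW}(A)$. Define
$$x_i'=\max(x_i,x_i^*),\qquad y'(P)=\begin{cases}\min(y(P),y^*(P))&\text{if $A$ assigns }P,\\ y^*(P)&\text{otherwise.}\end{cases}$$
This is a cover, because each $y'(P)$ comes from one of the two covers and $x'$ dominates both $x$ and $x^*$.

Both covers satisfy (2) for the pair $(i,A_i)$. Together with (3), this gives
$$\min(x_i,x_i^*)+\max(y(A_i),y^*(A_i))\ \ge\ v_i(A_i)=x_i+y(A_i).$$
The inequality also holds when $A_i=\emptyset$. Since $\min(a,b)+\max(a,b)=a+b$, it rearranges to
$$x_i'+y'(A_i)\le x_i^*+y^*(A_i).$$
Sum over $i$, and recall that $y'=y^*$ on all other pieces. The cover $(x',y')$ costs no more than $(x^*,y^*)$, so it is optimal. ∎

### Recutting spare pieces

A *state* is a partition of $M$ into pieces, together with an equilibrium $(A,x,y)$ on it, such that every piece $P$ contains a good $g$ with
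$$v_i(P-g)\le x_i\qquad\text{for all } i. \tag{5}$$
The state is *strong* if (5) holds for every piece $P$ and every $g\in P$.

Since $x_i\le v_i(A_i)$, the allocation of a state is EF1, and that of a strong state is EFX. The partition into singletons, with any equilibrium, is a strong state. Increasing $x$ preserves (5).

**Lemma 6.** Partition $M$ into *blocks*, and take a state in which every piece lies inside a block. Then there is a state such that:

- every piece lies inside a block;
- each block contains at most one spare piece;
- neither the welfare nor any $x_i$ has decreased.

Such a state can be computed in polynomial time. If the given state is strong, then a strong state with these properties exists.

*Proof.* **The algorithm.** Suppose that a block contains two spare pieces $P,Q$, with $|P|\le|Q|$. Move one good $g$ from $P$ to $Q$, and discard $P-g$ if it is empty.

By (4), $v_i(P)\le x_i$ and $v_i(Q)\le x_i$ for all $i$. So $Q+g$ satisfies (5) with the good $g$, and $P-g$ satisfies it with any of its goods. The assigned pieces are unchanged. Lemma 5 therefore gives a new state without lowering $x$ or the welfare.

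Each step raises the sum of the squared sizes of the pieces by at least $2$. That sum never exceeds $m^2$, so the process stops within $m^2$ steps.

**Strong states.** Consider all strong states that satisfy the first and third properties. There is at least one. There are finitely many choices of pieces and matching, and for each choice the admissible pairs $(x,y)$ form a compact set. Choose a state that maximizes $\mathrm{SW}(A)+\sum_i x_i$ and, subject to this, has the fewest pieces.

Suppose that a block contains two spare pieces $P,Q$.

If $v_i(P\cup Q)\le x_i$ for all $i$, merge them into one spare piece with $y(P\cup Q)=0$. This is a strong state with the same objective and fewer pieces, a contradiction.

Otherwise, choose an inclusion-minimal $S\subseteq P\cup Q$ such that $v_k(S)>x_k$ for some agent $k$. Replace $P,Q$ by $S$ and the singletons of $(P\cup Q)\setminus S$. By minimality, each new piece satisfies (5) for all of its goods. Lemma 5 gives a strong state $(A',x',y')$ with $x'\ge x$ and $\mathrm{SW}(A')\ge\mathrm{SW}(A)$.

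By maximality, $x'=x$ and $\mathrm{SW}(A')=\mathrm{SW}(A)$. So $A$ is also an optimal matching on the new pieces, and $(A,x',y')$ is an equilibrium in which $S$ is spare. Then (4) gives $v_k(S)\le x_k'=x_k$, a contradiction. ∎

### The knapsack inequality

**Proposition 7.** Let the valuations be subadditive, and let $O$ be any allocation. There are an allocation $A$ that is EFX with charity, integers $t_i\ge0$ with $\sum_i t_i\le n$, and numbers $x_i\in[0,L_i]$ such that
$$\mathrm{SW}(O)-\mathrm{SW}(A)\le\sum_i\min(t_ix_i,\ L_i-x_i), \tag{6}$$
$$\mathrm{SW}(A)\ge\sum_i\max\Big(x_i,\ \frac{L_i}{n+1}\Big). \tag{7}$$
If $A$ need only be EF1, these objects can be computed in polynomial time.

*Proof.* By monotonicity we may assume that $O$ is complete. Start from the singleton state and apply Lemma 6 twice.

*First use the nonempty bundles $O_i$ as blocks.* Let $(B,x,y)$ be the resulting equilibrium. Then $0\le x_i\le v_i(B_i)\le L_i$.

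Let $t_i$ be the number of assigned pieces inside $O_i$, so that $\sum_i t_i\le n$. Let $Y_i$ be the sum of $y(P)$ over the pieces inside $O_i$. The set $O_i$ is a union of at most $t_i+1$ pieces. Subadditivity and (2) give
$$v_i(O_i)\le(t_i+1)x_i+Y_i .$$
These inequalities, with the budget $\sum_i t_i\le n$, take the place of the supporting hyperplane. Since also $v_i(O_i)\le L_i$ and $Y_i\ge0$,
$$v_i(O_i)-x_i-Y_i\le\min(t_ix_i,\ L_i-x_i).$$
Because $\sum_i(x_i+Y_i)=\mathrm{SW}(B)$, summing proves (6) with $B$ in place of $A$.

*Now continue from this state, with $M$ as the only block.* We obtain $(A,x',y')$ with $x'\ge x$ and $\mathrm{SW}(A)\ge\mathrm{SW}(B)$. Hence (6) holds.

There are now at most $n+1$ pieces. Put $Y'=\sum_P y'(P)$. Subadditivity and (2) give $L_i\le(n+1)x_i'+Y'$. Therefore
$$\sum_i\max\Big(x_i,\frac{L_i}{n+1}\Big)\le\sum_i\Big(x_i'+\frac{Y'}{n+1}\Big)\le\sum_i x_i'+Y'=\mathrm{SW}(A).$$

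The unallocated goods form at most one spare piece, which nobody envies by (4). Using strong states throughout makes $A$ EFX with charity. Using the algorithm of Lemma 6 makes it EF1 in polynomial time. ∎

## 3. Upper bounds

**Lemma 8.** For $t\ge0$ and $0\le x\le1$,
$$2\sqrt n\,\min(tx,1-x)\le(n+1)\max\Big(x,\frac1{n+1}\Big)+t-1 .$$

*Proof.* Put $d=\min(tx,1-x)$. If $x\le1/(n+1)$, the right side equals $t$, and the left side is at most $2\sqrt n\,t/(n+1)\le t$.

Otherwise, since $t\ge d/x$, it suffices to show that
$$F(d)=(n+1)x-1+\frac dx-2\sqrt n\,d\ \ge0 .$$
The function $F$ is affine and $0\le d\le1-x$. At the endpoints,
$$F(0)>0,\qquad F(1-x)=\frac{\big((\sqrt n+1)x-1\big)^2}{x}\ge0 .\qquad∎$$

**Upper bound in Theorem 1.** Apply Proposition 7 with all $L_i=1$, and sum Lemma 8 over the agents. By (6), (7) and $\sum_i t_i\le n$,
$$2\sqrt n\,\big(\mathrm{SW}(O)-\mathrm{SW}(A)\big)\le(n+1)\,\mathrm{SW}(A).$$
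This says $\mathrm{SW}(O)\le\rho_n\mathrm{SW}(A)$. Taking $O$ optimal bounds the price of EFX. The price of EF1 is no larger, since EFX implies EF1.

For the algorithmic statement, use the EF1 version of Proposition 7 and complete the allocation by the envy-cycle procedure. ∎

**Upper bounds in Theorem 2.** Apply Proposition 7 with $O$ optimal. Put $a_i=\min(x_i,L_i/(t_i+1))$. If $x_i>L_i/(t_i+1)$, then $L_i-x_i<t_ia_i$. Otherwise $t_ix_i=t_ia_i$. So (6) gives
$$\mathrm{OPT}-\mathrm{SW}(A)\le\sum_i t_ia_i .$$
The right side is at most $n\sum_i x_i\le n\,\mathrm{SW}(A)$. This proves the bound $n+1$.

If $\sum_i t_i\le n-1$, let $t'=t$. Otherwise, among the agents with $t_i\ge1$, choose one with least $a_i$, and obtain $t'$ by lowering her $t_i$ by one. In both cases
$$\sum_i t_i'\le n-1,\qquad \sum_i t_i'a_i\ge\frac{n-1}{n}\sum_i t_ia_i .$$

Put $z_i=\max(a_i,L_i/n)$. Since $t_i'\le t_i$ and $t_i'+1\le n$, the pair $(t',z)$ is feasible in (1). By (7), $\sum_i z_i\le\frac{n+1}{n}\mathrm{SW}(A)$. Hence
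$$\mathrm{OPT}-\mathrm{SW}(A)\le\frac n{n-1}\sum_i t_i'z_i\le\frac{n+1}{n-1}\,\Phi(L)\,\mathrm{SW}(A).\qquad∎$$

## 4. Lower bounds

### Every feasible point of (1) gives an instance

Let $(t,z)$ be feasible in (1). Put $b=n+1$ and take $m=nb-1$ goods. Choose disjoint sets $O_i$ with $|O_i|=t_ib+1$. They fit, because $(n-1)b+n=m$.

Set $f_i(\emptyset)=0$. For nonempty $S$, set
$$f_i(S)=\max\left\{z_i,\ \ z_i\Big\lceil\frac{|S\cap O_i|}{b}\Big\rceil,\ \ \frac{L_i}{n}\Big\lceil\frac{|S|}{b}\Big\rceil\right\}.$$
This is a maximum of monotone subadditive functions, so it is monotone and subadditive. The constraints in (1) give
$$f_i(M)=L_i,\qquad f_i(O_i)\ge(t_i+1)z_i,\qquad f_i(S)=z_i\ \text{ if }1\le|S|\le b .$$
For $0<\varepsilon<1$, define
$$v_i(S)=(1-\varepsilon)f_i(S)+\varepsilon L_i|S|/m .$$
These valuations are monotone and subadditive, with totals $L_i$.

Take any EF1 allocation $A$. Since $m<nb$, some agent $i$ has fewer than $b$ goods. She strictly prefers every set of at least $b$ goods to her own bundle. So EF1 forces $|A_j|\le b$ for all $j$. Thus
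$$\mathrm{SW}(A)\le\sum_i z_i+\varepsilon\sum_i L_i,\qquad \mathrm{OPT}\ge(1-\varepsilon)\sum_i(t_i+1)z_i .$$
Letting $\varepsilon\to0$ shows that the price of EF1 is at least $1+\Phi(L)$. This completes Theorem 2. ∎

### Equal totals

We show that $\Phi(1,\dots,1)\ge(n-1)/(2\sqrt n)$. This is the subadditive lower bound in Theorem 1.

First write $n-1$ as a sum of positive integers $t_1,\dots,t_k$, each within distance $1$ of $\sqrt n$. To do so, put $a=\lfloor\sqrt{n-1}\rfloor$. Then $a\le\sqrt n\le a+1$, and $n-1=a^2+e$ with $0\le e\le2a$.

- If $e\le a$, use $a$ summands, of which $e$ equal $a+1$ and the rest equal $a$.
- If $e>a$, use $a+1$ summands, of which $e-a$ equal $a+1$ and the rest equal $a$.

For $i\le k$, put $z_i=1/(t_i+1)$. For $i>k$, put $t_i=0$ and $z_i=1/n$. This point is feasible in (1). Using the identity
$$\frac{(n-1)(n-k)}{n}=\sum_{i\le k}\Big(t_i-1+\frac1n\Big),$$
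we obtain
$$\begin{aligned}2\sqrt n\sum_i t_iz_i-(n-1)\sum_i z_i&=\sum_{i\le k}\left(\frac{2\sqrt n\,t_i-(n-1)}{t_i+1}-t_i+1-\frac1n\right)\\&=\sum_{i\le k}\frac{2-(t_i-\sqrt n)^2-(t_i+1)/n}{t_i+1}.\end{aligned}$$
Every numerator in the last sum is nonnegative, because $|t_i-\sqrt n|\le1$ and $t_i+1\le n$. ∎

### Additive valuations

We use a variant of the standard example [5, 9]. Put $k=\lceil\sqrt n\rceil-1$, so that $k^2\le n-1$. Take $n$ goods.

Each of the first $k$ agents has her own set of $k$ goods, and these sets are disjoint. She values each of her goods at $1/k$ and all other goods at $0$. The remaining $n-k$ agents share one normalized additive valuation. It is positive on every good, and it gives value $1-\varepsilon$ to one good outside those $k$ sets. Thus $\mathrm{OPT}\ge k+1-\varepsilon$.

In an EF1 allocation, either every bundle has at most one good, or each of the last $n-k$ agents receives a good. In an $\alpha$-MMS allocation with $\alpha>0$, each of the last $n-k$ agents receives a good, because their maximin shares are positive.

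In every case the first $k$ agents hold at most $k$ goods in total. So each of the two groups contributes at most $1$ to the welfare. Letting $\varepsilon\to0$ gives the lower bound $(k+1)/2=\lceil\sqrt n\rceil/2$ in Theorems 1 and 4. This completes Theorem 1. ∎

## 5. Proof of Theorem 3

We combine Lemma 6 with a separation argument of Panchapakesan and Vaish [16]. They state it for complete allocations, so we repeat it here.

Let $\mathcal F$ be the finite set of allocations that are EFX with charity. It is nonempty by Lemma 6. It does not change when each valuation is multiplied by a positive constant.

Suppose that no lottery on $\mathcal F$ is ex-ante envy-free. Then the convex hull of the vectors $(v_i(A_i)-v_i(A_j))_{i\ne j}$, for $A\in\mathcal F$, misses the nonnegative orthant. By separation, there are $c_{ij}\ge0$ with
$$\sum_{i\ne j}c_{ij}\big(v_i(A_i)-v_i(A_j)\big)<0\qquad\text{for all }A\in\mathcal F. \tag{8}$$
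After a small perturbation, all $c_{ij}$ are positive. The Markov chain with transition rates $c_{ij}$ then has a positive stationary distribution $\pi$. That is,
$$\sum_{j\ne i}\pi_ic_{ij}=\sum_{j\ne i}\pi_jc_{ji}\qquad\text{for every } i.$$

Apply Lemma 6 to the valuations $v_i/\pi_i$, starting from singletons, with $M$ as the only block. We obtain a strong state whose allocation $A$ lies in $\mathcal F$. By (2) and (3),
$$v_i(A_i)-v_i(A_j)\ge\pi_i\big(y(A_i)-y(A_j)\big).$$
Multiply by $c_{ij}$ and sum. By stationarity the right side sums to zero, which contradicts (8). ∎

For subadditive valuations, this lottery gives each agent expected value at least $L_i/(n+1)$, since $M$ is the union of the $n$ bundles and the unallocated goods. Completing each outcome gives a lottery over complete EF1 allocations with the same bound on expected values.

## 6. Proof of Theorem 4

The lower bounds were proved in Section 4. Valuations are now additive and normalized, so $\mu_i\le1/n$.

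### Part (a)

By Theorem 1, it suffices to recall from [10] why an allocation $A$ that is EFX with charity is $\tfrac12$-MMS.

Fix $i$, and let $s$ be the number of other agents who hold exactly one good. Deleting their goods leaves at least $n-s$ bundles of $i$'s maximin partition intact. So the remaining goods are worth at least $(n-s)\mu_i$ to her.

Each of the other $n-s-1$ bundles is empty or is a union of two proper subsets. By EFX, it is worth at most $2v_i(A_i)$ to her. Her own bundle and the unallocated goods together are also worth at most $2v_i(A_i)$. Hence $\mu_i\le2v_i(A_i)$. ∎

### Part (b)

This part uses a separate argument. Put $q=\lceil\sqrt n\rceil$. We first show that deleting a random $1/q$ fraction of the goods costs only $O(q)$ bundles of a maximin partition, with no loss in their guaranteed value.

**Lemma 9.** Suppose $q\ge4$. Let $B_1,\dots,B_n$ partition $M$, each worth at least $\mu$ under an additive valuation. Let $R$ contain each good independently with probability $1/q$. With probability at least $1-1/(2n)$, the set $M\setminus R$ contains at least $n-16q$ disjoint bundles, each worth at least $\mu$.

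*Proof.* Colour the goods independently and uniformly with $q$ colours. This splits each $B_j$ into $q$ *cells*, some of which may be empty. Remove one uniformly random cell from each $B_j$, independently. The removed set has the law of $R$. From now on, fix the colouring.

List the $nq$ cells in nonincreasing order of value. Call $nq$, and each power of two below it (including $1$), a *checkpoint*. There are $\ell=\lceil\log_2(nq)\rceil+1$ checkpoints. Note that $2^\ell\ge2n$ and $\ell\le3\log_2q+2\le4q$.

*Choosing donors.* Let $a_j(s)$ be the number of cells of $B_j$ among the first $s$ cells. Consider the linear program
$$\min\sum_j\lambda_j\quad\text{subject to}\quad\lambda\in[0,1]^n,\qquad\sum_j a_j(s)\lambda_j\ge\frac{4s}{q}\ \text{ at each checkpoint } s.$$
The point with all $\lambda_j=4/q$ is feasible. An optimal vertex has at most $\ell$ fractional coordinates. Rounding them up selects at most $4n/q+\ell\le4q+\ell$ bundles, which we call *donors*. At every checkpoint $s$, at least $4s/q$ of the first $s$ cells belong to donors.

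*Counting removed cells.* Let $X(s)$ be the number of removed cells among the first $s$. It is a sum of independent indicator variables and has mean $s/q$. So $\mathbb E\,2^{X(s)}\le e^{s/q}\le2^{2s/q}$.

Put $h=2\ell$. By Markov's inequality and a union bound, $X(s)\le2s/q+h$ holds at all checkpoints, except with probability at most $\ell\,2^{-h}\le2^{-\ell}\le1/(2n)$. Assume that it holds.

*Repairing bundles.* Every $s$ lies between checkpoints $s'\le s\le s''$ with $s''\le2s'$. So the number of donor cells among the first $s$ is at least
$$4s'/q\ \ge\ 2s''/q\ \ge\ X(s)-h .$$
Subtract the removed donor cells from both sides. In every prefix of the list, the number of surviving donor cells is then at least the number of removed non-donor cells minus $h$. Hence the $r$-th surviving donor cell precedes the $(h+r)$-th removed non-donor cell, whenever the latter exists.

Give up the donors, and the bundles that lost the first $h$ removed non-donor cells. Repair each other bundle with its corresponding donor cell, which is worth at least as much as the cell it lost. We have given up at most $4q+3\ell\le16q$ bundles. ∎

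**Lemma 10.** Assume the hypothesis of Theorem 4(b). Suppose that the agents in a set $K$ have disjoint bundles $S_i$ with $v_i(S_i)\ge\mu_i$, and put $V=\sum_{i\in K}v_i(S_i)$. Suppose also that one of the following holds:

1. Every $S_i$ is a single good.
2. For some integer $d\le\min(|K|,\lfloor n/2\rfloor)$, every agent $j$ can find $n-d$ disjoint bundles outside $\bigcup_{i\in K}S_i$, each worth at least $\mu_j$ to her.

Then some $\alpha$-MMS allocation has welfare at least $V/3$.

*Proof.* Put $k=\min(|K|,\lfloor n/2\rfloor)$, so that $k\ge|K|/3$. Give the $k$ agents of $K$ with the largest values $v_i(S_i)$ their bundles.

In either case, every other agent $j$ can form $n-k$ disjoint bundles worth at least $\mu_j$ from the remaining goods. In the first case this is because $k$ goods meet at most $k$ bundles of her maximin partition. Apply the hypothesis to these $n-k\ge n/2$ agents. ∎

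**Some $\alpha$-MMS allocation has welfare at least $1/7$.** Put $\sigma=\sum_i\mu_i$. Every $\alpha$-MMS allocation has welfare at least $\sigma/2$.

Let $H_i=\{g:v_i(\{g\})>\mu_i\}$. By the definition of $\mu_i$, we have $|H_i|<n$. We also have $v_i(M\setminus H_i)\le2n\mu_i$. This is clear if $\mu_i=0$. Otherwise, a larger total would let us greedily form $n$ bundles with values in $(\mu_i,2\mu_i]$, which is impossible.

Weight $1/n$ on each pair $(i,g)$ with $g\in H_i$ is a fractional matching of value at least $1-2\sigma$. Some integral matching on these pairs is at least as good. Lemma 10 then gives welfare at least $(1-2\sigma)/3$. Finally,
$$\max\big(\sigma/2,\ (1-2\sigma)/3\big)\ge1/7 .$$
This proves the bound $672q$ when $\mathrm{OPT}<96q$.

**The case $\mathrm{OPT}\ge96q$.** Since $\mathrm{OPT}\le n\le q^2$, we have $n\ge96q$ and $q\ge96$. Let $O$ be optimal and put $w_i=v_i(O_i)$.

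The agents with $w_i<32q/n$ contribute at most $32q\le\mathrm{OPT}/3$. Call any other agent *lumpy* if some good of $O_i$ is worth at least $w_i/(32q)$ to her, and *smooth* otherwise. One of these two groups contributes at least $\mathrm{OPT}/3$.

Suppose it is the lumpy group. Give each lumpy agent her best good in $O_i$. It is worth at least $w_i/(32q)\ge1/n\ge\mu_i$. Lemma 10 gives welfare at least $\mathrm{OPT}/(288q)$.

Suppose it is the smooth group. Sample $R$ as in Lemma 9. For a smooth agent, $v_i(R\cap O_i)$ has mean $w_i/q$ and variance at most $w_i^2/(32q^2)$. By Chebyshev's inequality, it is below $w_i/(2q)$ with probability at most $1/8$.

Let $K$ be the set of smooth agents with $v_i(R\cap O_i)\ge w_i/(2q)$. By Markov's inequality, $\sum_{i\in K}w_i\ge\mathrm{OPT}/6$ with probability at least $3/4$. With probability at least $1/2$, the conclusion of Lemma 9 holds for the maximin partitions of all $n$ agents. Fix an $R$ for which both events occur.

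Since every $w_i\le1$, we have $|K|\ge16q$. For $i\in K$, the bundle $S_i=R\cap O_i$ is worth at least $w_i/(2q)\ge16/n\ge\mu_i$. Lemma 10, with $d=16q$, gives welfare at least $\mathrm{OPT}/(36q)$. ∎

## 7. What remains open

For subadditive valuations, the bounds in Theorem 1 differ by $1/\sqrt n$. For additive valuations, the leading term $\sqrt n/2$ is determined but the bounded remainder is not. Theorem 4(b) gives only the order of magnitude. The allocations in Theorem 3 may be partial, and all EFX results here are existential.
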